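\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{float}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\bom}{\overline{\omega}}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\wri}{wr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}

\title{A short proof of the Kashaev signature conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashaev attached a real symmetric matrix to each oriented link diagram and conjectured that its signature, minus the writhe, is twice the Levine-Tristram signature. Liu proved this by computing the Seifert form of a doubled link. We give a shorter proof which uses only the surface that Seifert's algorithm produces from the diagram itself. The writhe appears on completing a square, and the factor of two comes from regarding a Hermitian form as a real one.
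\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The signature $\sigma_L(\om)$ of Levine \cite{lev} and Tristram \cite{trist} is an invariant of an oriented link $L$ which depends on a unit complex number $\om$. It is the signature of a Hermitian form on the homology of a Seifert surface. In 2018 Kashaev \cite{kash} wrote down a real symmetric matrix $\tau_D$, indexed by the faces of a diagram $D$ of $L$, and conjectured that
\[
\sign(\tau_D)-\wri(D)=2\sigma_L(\om).
\]
Cimasoni and Ferretti \cite{cf} settled the case $\om=-1$ and the case of definite knots, and Liu \cite{liu} proved the conjecture in general. Her proof interlaces $D$ with a reversed copy of itself, builds a Seifert surface for the doubled link, tabulates the linking numbers of five curves at each kind of crossing, and compares a Schur complement with $\tau_D$ entry by entry. Its extension to coloured links by Cimasoni, Ferretti and Liu \cite{cfl} doubles the link in the same way.

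This paper shows that no doubling is needed. Kashaev's form at a crossing is a difference of two squares, so that $\tau_D=P^TSP-R^TSR$, where $S$ is the diagonal matrix of crossing signs. On the ordinary Seifert surface of $D$, a pushed-off curve meets the plane of the diagram in just two points for each band it runs through. Reading off these points shows that $\sigma_L(\om)$ is the signature of $H=-R^TSR-iR^TP$. The real form underlying $H$ has signature $2\sigma_L(\om)$, and we compare it with $\tau_D$ by counting dimensions and completing a square. The only result of knot theory that we assume is that $\sigma_L$ is well defined.

Several ingredients come from earlier work. The expression for $\tau_D$ is the real part of the factorization through Kauffman's matrix found in \cite{cf}. Rescaling the faces according to their winding numbers, and accounting for the writhe with one extra variable per crossing, are ideas of \cite{liu}. Local formulas for the Seifert form on the boundaries of faces are also known: see Silver, Traldi and Williams \cite{stw} for special diagrams, and Bar-Natan \cite{bn}, who set such a formula beside Kashaev's and asked why the two agree. The version we use, together with the method of counting passages through faces, appears up to conventions in work of Chrisman, Harper, Kohli and Tahar \cite{chkt}, who refer to \cite{liu} for the general case of the conjecture. We include its short proof. Our contribution is the direct passage from this formula to Kashaev's invariant.

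\section{Review of signatures}\label{sec:sign}

Let $\Sigma\subset S^3$ be a Seifert surface for an oriented link $L$, and write $\gamma^\pm$ for a cycle $\gamma$ in $\Sigma$ pushed off to the positive or negative side. A \emph{Seifert matrix} $A$ represents the form $(\gamma,\delta)\mapsto\lk(\gamma^-,\delta)$ on $H_1(\Sigma)$. Its transpose represents $(\gamma,\delta)\mapsto\lk(\gamma^+,\delta)$.

\begin{defn}
For $\om\in S^1$, the Levine-Tristram signature $\sigma_L(\om)$ is the signature of the Hermitian matrix $Q=(1-\om)A+(1-\bom)A^T$.
\end{defn}

We allow $\Sigma$ to be disconnected, provided it has no closed component. Indeed, joining its components by tubes adds only the meridians of the tubes to $H_1(\Sigma)$, and these give zero rows and columns of $A$.

We use three standard facts about forms, which may be degenerate.
\begin{enumerate}
\item[(a)] Pulling a form back along a surjective linear map preserves its signature. In particular, $A$ may be computed on any generating set of $H_1(\Sigma)$.
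\item[(b)] If $H$ is Hermitian, the real quadratic form $z\mapsto z^*Hz$ on $\C^n=\R^{2n}$ has signature $2\sign(H)$.
\item[(c)] Let $T$ be a real quadratic form, $N$ a subspace, and $W$ the space of vectors $T$-orthogonal to $N$. If $N\subset W$, then $\sign(T|_W)=\sign(T)$.
\end{enumerate}
The first two are seen by diagonalizing. For (c), take $e\in N$ outside the radical of $T$. Since $T(e)=0$, it lies in a nondegenerate plane $\Pi$ of signature zero. The whole space is an orthogonal sum $\Pi\oplus\Pi'$, and the vectors orthogonal to $e$ form $\R e\oplus\Pi'$. Both have the signature of $\Pi'$. Restrict $T$ to the latter space and repeat until $N$ lies in the radical; the space that remains is $W$.

\section{Review of Kashaev's matrix}

Let $D$ be an oriented link diagram in $\R^2\cup\{\infty\}$, with set of faces $F$ and set of vertices (crossings) $V$. Write $\eps_v=\pm1$ for the sign of a vertex $v$ and $\wri(D)=\sum_v\eps_v$ for the writhe. We always view a vertex so that both strands head north, and name the faces around it $a,b,c,d$ as in figure~\ref{fig:kash}. These faces depend on $v$ and need not be distinct.

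\begin{figure}[H]
\centering
\begin{tikzpicture}[baseline=-2pt,scale=0.9]
\draw[thick,->] (-1,-1)--(1,1);
\draw[thick,->] (1,-1)--(-1,1);
\node at (0,0.75) {$a$};
\node at (-0.75,0) {$b$};
\node at (0,-0.75) {$c$};
\node at (0.75,0) {$d$};
\end{tikzpicture}
\hspace{2cm}
$\begin{array}{c|cccc} & a & b & c & d\\ \hline
a&2x^2-1&x&1&x\\
b&x&1&x&1\\
c&1&x&2x^2-1&x\\
d&x&1&x&1\end{array}$
\caption{The faces around a vertex $v$, and the matrix $\tau_v$}
\label{fig:kash}
\end{figure}

\begin{defn}[Kashaev \cite{kash}]
Fix $x\in\R$. Let $\tau_v$ be the symmetric $F\times F$ matrix whose quadratic form at $f\in\R^F$ is that of the table in figure~\ref{fig:kash} at $(f_a,f_b,f_c,f_d)$. The Kashaev matrix of $D$ is $\tau_D=\sum_v\eps_v\tau_v$.
\end{defn}

Expanding the right-hand side shows that
\[
f^T\tau_vf=(f_b+f_d+xf_a+xf_c)^2-(1-x^2)(f_a-f_c)^2 .
\]
Suppose that $x^2+y^2=1$ with $y$ real. Let $S$ be the diagonal $V\times V$ matrix with entries $\eps_v$, and define $P,R:\R^F\to\R^V$ by
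\[
(Pf)_v=f_b+f_d+xf_a+xf_c,\qquad (Rf)_v=y(f_a-f_c).
\]
Then
\begin{equation}\label{eq:tau}
\tau_D=P^TSP-R^TSR,\qquad \wri(D)=\sign(S).
\end{equation}

\begin{ex}\label{ex:hopf}
In the standard diagram of the positive Hopf link, the two vertices have the same $b$ and $d$, while $a$ and $c$ trade places. Hence $\tau_D=2\tau_v$, and $\sign(\tau_D)-\wri(D)$ equals $-2$ for $|x|<1$ and $-1$ for $x=\pm1$. This link has Seifert matrix $(-1)$, so $\sigma_L(\om)=-1$ for $\om\neq1$.
\end{ex}

\section{From Seifert's algorithm to Kashaev's invariant}

\begin{thm}[Kashaev's conjecture; Liu \cite{liu}]\label{thm:main}
Let $D$ be any diagram of an oriented link $L$. Let $\om\in S^1\setminus\{1\}$, and let $x$ be the real part of either square root of $\om$. Then
\[
\sign(\tau_D)-\wri(D)=2\sigma_L(\om).
\]
\end{thm}

The proof has three steps. The first expresses $\sigma_L(\om)$ in terms of $P$, $R$ and $S$. The second is a dimension count. The third exhibits one real form whose signature is equal to each side of the equation.

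\begin{proof}
Write the square root as $q=x+iy$. Since $\om\ne1$, we have $y\neq0$.

\medskip
\noindent\textbf{Step 1.} \emph{The matrix $H=-R^TSR-iR^TP$ is Hermitian, with signature $\sigma_L(\om)$.}

\smallskip
Apply Seifert's algorithm to $D$, spanning the Seifert circles by disjoint domes which lie above the plane and are vertical near it. Near a vertex $v$, choose coordinates (east, north, up) in which the two Seifert arcs run north through $(\pm1,0,0)$. Join them by the half-twisted band
\[
\big(t,\ s\sin\tfrac{\pi t}{2},\ \eps_v s\cos\tfrac{\pi t}{2}\big),\qquad s,t\in[-1,1],
\]
whose edges $s=\pm 1$ form a crossing of sign $\eps_v$. The result is an oriented surface $\Sigma$ with boundary $L$. Near $v$, the negative side of each dome faces west.

Let $e_v$ be the core $s=0$ of the band, oriented eastward. The cores and the Seifert circles form a plane graph $\Gamma\subset\Sigma$ whose faces are those of $D$. Give the faces the orientation of the plane. Regard $f\in\R^F$ as a $2$-chain, and let $\gamma_f$ be its boundary. Every cycle of $\Gamma$ is such a boundary, and $\Sigma$ deformation retracts to $\Gamma$ with discs attached, so the boundaries of the faces generate $H_1(\Sigma)$. Let $A$ be the Seifert matrix on these generators. To find the linking number of a curve with $\gamma_f$, we add $f_k$ each time the curve rises through a face $k$ and subtract $f_k$ each time it descends through $k$.

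Let $p_v$ be a short path in $\Sigma$ which comes down the western dome, follows $e_v$, and goes up the eastern dome. For $g\in\R^F$, the coefficient of $e_v$ in $\gamma_g$ is $g_a-g_c$. Since the domes are discs, $\gamma_g$ is homologous in $\Sigma$ to $\sum_v(g_a-g_c)p_v$ plus arcs in the interiors of the domes. The pushoffs of these arcs miss the plane, so only the $p_v^\pm$ contribute to linking numbers.

The west side of the western dome continues around the corner to the underside of the band. The negative normal along $e_v$ is therefore $(0,-\eps_v\cos\frac{\pi t}{2},\sin\frac{\pi t}{2})$. Thus $p_v^-$ descends through the plane just west of the band, rises through it at $t=0$, and then stays above it. Likewise $p_v^+$ stays above the plane until it descends at $t=0$, and it rises just east of the band. The faces they meet are:
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{p_v^-}&\multicolumn{2}{c}{p_v^+}\\
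&\text{descends}&\text{rises}&\text{descends}&\text{rises}\\ \hline
\eps_v=+1& b&c&a&d\\
\eps_v=-1& b&a&c&d
\end{array}
\]
In formulas,
\begin{align*}
g^TAf&=\lk(\gamma_g^-,\gamma_f)=\sum_v(g_a-g_c)\Big(\frac{f_a+f_c}{2}-\eps_v\frac{f_a-f_c}{2}-f_b\Big),\\
g^TA^Tf&=\lk(\gamma_g^+,\gamma_f)=\sum_v(g_a-g_c)\Big(f_d-\frac{f_a+f_c}{2}-\eps_v\frac{f_a-f_c}{2}\Big).
\end{align*}
As $1-\om=-2iyq$, we have $Q=2iy(\bar qA^T-qA)$, and so
\begin{equation}\label{eq:Q}
g^TQf=2\sum_v(Rg)_v\Big[\,i\,(qf_b+\bar qf_d-xf_a-xf_c)-\eps_v(Rf)_v\Big].
\end{equation}

Let $w(k)$ be the winding number of $D$ about the face $k$, and let $U$ be the diagonal matrix with entries $(-\bar q)^{w(k)}$. At each vertex, $w(b)-1=w(a)=w(c)=w(d)+1$. Replace $g$ by $\overline Ug$ and $f$ by $Uf$ in \eqref{eq:Q}. Then $(Rg)_v$ is multiplied by $(-q)^{w(a)}$, and the bracket becomes $(-\bar q)^{w(a)}[-i(Pf)_v-\eps_v(Rf)_v]$. Hence $U^*QU=2H$, which proves the claim.

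\medskip
\noindent\textbf{Step 2.} \emph{For the dot product on $\R^V$, we have $P(\ker R)=(\im R)^\perp$.}

\smallskip
Since $H$ is Hermitian, $R^TP=-P^TR$. This gives $P(\ker R)\subset\ker R^T=(\im R)^\perp$, and it remains to compare dimensions.

A vector $f\in\ker P\cap\ker R$ satisfies $f_a=f_c$ and $f_b+f_d=-2xf_a$ at every vertex. If it vanishes on both sides of an edge, it therefore vanishes on all four faces at either end of that edge, and hence on every face bordering that connected component of $D$. Suppose $D$ has $m$ connected components. For each, choose an edge on its outer boundary and mark the face just inside that edge. Working from the outermost components inward, we see that $f=0$ as soon as $f$ vanishes on the unbounded face and the $m$ marked faces. So $\dim(\ker P\cap\ker R)\le m+1$, and $m+1=|F|-|V|$ by Euler's formula. Therefore
\[
\dim P(\ker R)\ \ge\ (|F|-\rk R)-(|F|-|V|)\ =\ \dim(\im R)^\perp .
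\]

\medskip
\noindent\textbf{Step 3.} \emph{Completing the square.}

\smallskip
Consider the real quadratic form on $\R^F\oplus\R^V$ given by
\[
T(f,u)=-(Rf)^TS(Rf)-u^TSu-2u^TPf .
\]
By \eqref{eq:tau} and $S^2=I$, it equals $f^T\tau_Df-(u+SPf)^TS(u+SPf)$. Hence
\begin{equation}\label{eq:T}
\sign(T)=\sign(\tau_D)-\wri(D).
\end{equation}

Let $N=\ker R\oplus0$. The $T$-pairing of $(h,0)\in N$ with $(f,u)$ is $-u^TPh$. By step 2, the vectors $T$-orthogonal to $N$ form the space $W=\R^F\oplus\im R$. It contains $N$, so $\sign(T)=\sign(T|_W)$ by (c). Finally, because $R^TP$ is skew-symmetric,
\[
T(f,Rg)=(f+ig)^*H(f+ig)\qquad\text{for all }f,g\in\R^F .
\]
By (a), (b) and step 1, $\sign(T|_W)=2\sign(H)=2\sigma_L(\om)$. Together with \eqref{eq:T}, this proves the theorem.
\end{proof}

\begin{remark}
The diagram may be disconnected or have nugatory crossings, and $\om$ may be a root of the Alexander polynomial. The hypothesis $\om\ne1$ is also needed in the proof in \cite{liu}, and example~\ref{ex:hopf} shows that it cannot be dropped. Corollary~\ref{cor:one} describes what happens at $\om=1$.
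\end{remark}

\section{The nullity and other consequences}

The form $T$ gives two further formulas. The first was obtained in \cite{cfl}. It concerns the \emph{nullity} $\eta_L(\om)$, which is the dimension of $\ker Q$ when $A$ is computed on a basis for the homology of a connected Seifert surface.

\begin{cor}
In the setting of theorem~\ref{thm:main}, if $D$ is connected then $\dim\ker\tau_D=2\eta_L(\om)+2$.
\end{cor}

\begin{proof}
Collapsing each dome to a point shows that $\gamma_f$ is null-homologous in $\Sigma$ exactly when $Rf=0$. So $H_1(\Sigma)$ has rank $\rk R$, and $\eta_L(\om)=\rk R-\rk H$. Each restriction in the proof of (c) lowers the dimension by one and the rank by two. Hence
\[
\rk\tau_D+|V|=\rk T=2\rk H+2(|V|-\rk R).
\]
Thus $\rk\tau_D=|V|-2\eta_L(\om)$, and the claim follows from $|F|=|V|+2$.
\end{proof}

\begin{cor}\label{cor:one}
Let $L$ have components $L_1,\dots,L_\mu$. For $x=\pm1$, the integer $\sign(\tau_D)-\wri(D)$ is the signature of the quadratic form
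\[
-\sum_{j<k}\lk(L_j,L_k)(\lambda_j-\lambda_k)^2,\qquad\lambda\in\R^\mu .
\]
\end{cor}

In particular it vanishes for knots, as was shown in \cite{cf}. Since $\sigma_L(1)=0$, theorem~\ref{thm:main} holds for knots at $\om=1$ as well.

\begin{proof}
Changing the sign of $f$ on the faces of odd winding number exchanges the forms $f^T\tau_Df$ for $x$ and $-x$, so we may take $x=-1$. Now $R=0$, and \eqref{eq:T} still holds. By (c) with $N=\R^F\oplus0$, the signature of $T$ is that of $-u^TSu$ on $(\im P)^\perp$.

Put $(R_0f)_v=f_a-f_c$. By step 1, $R_0^TP$ is skew-symmetric for $|x|<1$, and by continuity it is so for $x=-1$. The argument of step 2, with $(R_0,P)$ in place of $(P,R)$, then gives $(\im P)^\perp=R_0(\ker P)$.

The equation $Pf=0$ says that the jump of $f$ across a strand, from right to left, is a constant $\lambda_j$ along each component $L_j$. Every $\lambda$ occurs, as one sees by taking linear combinations of the winding numbers of the components. At a crossing of $L_j$ with $L_k$ we have $f_a-f_c=\pm(\lambda_j-\lambda_k)$. So for $u=R_0f$,
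\[
-u^TSu=-2\sum_{j<k}\lk(L_j,L_k)(\lambda_j-\lambda_k)^2,
\]
and the result follows from (a).
\end{proof}

\end{document}
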